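\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{KernelBound}{Kernel Bound}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}

\title{A short proof of a lower bound on average degree of list-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for $k\ge4$, the average degree of an incomplete $k$-list-critical graph exceeds $k-1+\frac{k-3}{(k-1)^2}$. This implies a 2016 theorem of Rabern and is the bound he conjectured. The argument covers online list coloring too, and the only theorem it quotes is Hall's.
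\end{abstract}

\section{Introduction}
The \emph{$k$-list-critical} graphs are the subgraph-minimal graphs that are not $(k-1)$-choosable. In online list coloring \cite{Schauz, Zhu}, Lister repeatedly presents a nonempty set of uncolored vertices, and Painter gives a new color to an independent subset of it. A graph is \emph{online $(k-1)$-choosable} if Painter can ensure that no vertex is presented $k-1$ times without being colored. The subgraph-minimal graphs where she cannot are \emph{online $k$-list-critical}. Critical graphs of both kinds have minimum degree at least $k-1$.

Rabern \cite{R16} proved that incomplete critical graphs of both kinds have average degree at least $k-1+\frac{k-3}{k^2-2k+2}$. For $k\le3$ this follows from the minimum degree. For $k\ge4$ it follows from the next theorem, whose bound he conjectured in the same paper.

\begin{MainTheorem}
Let $k\ge4$. If $G\ne K_k$ is $k$-list-critical or online $k$-list-critical, then its average degree is greater than
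\[k-1+\frac{k-3}{(k-1)^2}.\]
\end{MainTheorem}

Table \ref{History} compares this with other bounds. Rabern \cite{R18} later did better for $k\ge6$ by adding Alon--Tarsi reducibility lemmas to his argument. For list coloring and correspondence coloring, much longer proofs by the potential method give stronger bounds \cite{BCKX, BCKX4, Bradshaw}. So our main point is the proof, although the inequality appears to be new in the online case for $k=4,5$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & \multicolumn{4}{c|}{List and online list} & List\\
\hline
$k$ & Gallai \cite{Gallai, RS} & Rabern \cite{R16} & Rabern \cite{R18} & Here & BCKX \cite{BCKX, BCKX4}\\
\hline
4 & 3.0769 & 3.1000 & --- & \textbf{3.1111} & 3.2000\\
5 & 4.0909 & 4.1176 & --- & \textbf{4.1250} & 4.1667\\
6 & 5.0909 & 5.1154 & \textbf{5.1214} & 5.1200 & 5.1667\\
7 & 6.0870 & 6.1081 & \textbf{6.1296} & 6.1111 & 6.1667\\
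\hline
\end{tabular}
\caption{Lower bounds on the average degree of incomplete critical graphs, with the best online bound in bold. The entry 3.2000 is for graphs with at least 11 vertices.}
\label{History}
\end{table}

Write $\size{X}$ for the number of edges inside a vertex set $X$, and $\size{X,Y}$ for the number between disjoint sets $X$ and $Y$. The \emph{excess} of $X$ is $\sigma(X):=\sum_{v\in X}(d_G(v)-(k-1))$. Our tool is a form of the Main Lemma of Kierstead and Rabern \cite{KR}, which builds on an idea of Kostochka and Yancey \cite{KY}.

\begin{KernelBound}[Kierstead and Rabern \cite{KR}]
Let $G$ be $k$-list-critical or online $k$-list-critical. If $X\subseteq V(G)$ is nonempty and $I\subseteq X$ is independent, then
\[\size{I,X\setminus I}<\card{X}+\sigma(X).\]
\end{KernelBound}

Rabern uses the case $X=V(G)$. He must then find a large independent set among the vertices of degree at least $k$, which he does by estimating chromatic numbers and edge counts component by component. Our new step is to take \emph{any maximal} independent set of these vertices and leave the rest of them out of $X$. The component analysis disappears, and the bound improves. We also need Rabern's edge bound for Gallai trees \cite[Lemma 1]{R16}, which we get from a single greedy deletion rule in place of his minimal counterexample.

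The proof in \cite{R16} quotes two results: the case $X=V(G)$ above, and the block structure of the vertices of degree $k-1$. For completeness we begin by proving the Kernel Bound and the block structure. A reader who knows them can go straight to the proof of Main Theorem.

\section{The Proof}
Fix $G$ as in Main Theorem; by criticality it contains no $K_k$. Let $\LL$ be the set of vertices of degree $k-1$, and $\HH$ the set of all other vertices. The first argument condenses those of \cite{KR, KY}, and it applies to any critical $G$.

\begin{proof}[Proof of Kernel Bound]
Take a counterexample $(I,X)$ with $\card{X}$ minimum, and call the edges between $I$ and $X\setminus I$ \emph{cross edges}. For nonempty $Z\subseteq X$, at most $\card{X\setminus Z}+\sigma(X\setminus Z)$ cross edges avoid $Z$, so at least $\card{Z}+\sigma(Z)$ meet $Z$. By Hall's theorem, we can give each $v\in X$ exactly $d_G(v)-(k-2)$ of its cross edges, with no edge given twice. Say that $v$ \emph{defers to} a neighbor $w$ if $vw$ was not given to $v$. Then $v$ defers to exactly $k-2$ vertices, including all its neighbors outside $X$.

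Every $S\subseteq X$ has a \emph{kernel}: an independent $K\subseteq S$ such that each vertex of $S\setminus K$ defers to a vertex of $K$. Indeed, if $S\cap I$ is not a kernel, then some $v\in S\setminus I$ defers to no vertex of $S\cap I$. Each edge from $v$ to $S$ was then given to $v$ or to nobody, so all neighbors of $v$ in $S$ defer to $v$. By induction $S\setminus N[v]$ has a kernel, and we add $v$ to it.

Now color $G$ in rounds. In the online case, use a winning strategy on $G-X$. In the list case, given lists of size $k-1$, use a fixed coloring of $G-X$ from the lists; there is one round for each color, and it presents the uncolored vertices whose lists contain that color. In each round, first color in $G-X$ as prescribed. Then color a kernel of the set of presented vertices of $X$ that have no neighbor just colored. A presented $v\in X$ is passed over only when a vertex it defers to gets colored, hence at most $k-2$ times. So all of $G$ gets colored, a contradiction.
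\end{proof}

The next lemma goes back to Gallai \cite{Gallai}; see \cite{Borodin, ERT} for list coloring and \cite{HKS} for the online case. As in \cite{KR}, we deduce it from the Kernel Bound, here by a variant of the usual proof of Rubin's block lemma \cite{ERT}.

\begin{lem}\label{Blocks}
Every $2$-connected induced subgraph $Q$ of $G[\LL]$ is complete or an odd cycle.
\end{lem}
\begin{proof}
Since $\sigma(\LL)=0$, the Kernel Bound forbids an even cycle in $Q$ on which every second vertex forms an independent set. In particular,
\begin{itemize}
\item[(a)] no even cycle in $Q$ has at most one chord, and
\item[(b)] no two neighbors of a vertex $v$ of $Q$ are joined by an induced path of even length in $Q-v$.
\end{itemize}
If $Q$ is not complete, it has an induced path $avb$. By (b), a shortest $a,b$-path in $Q-v$ has odd length and no interior vertex adjacent to $v$. With $v$ it forms an induced odd cycle $C$ of length at least $5$. Any two nonadjacent vertices of $C$ are joined by an induced even path along $C$, so by (b) each vertex of $Q-C$ has at most two neighbors on $C$.

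Suppose $Q\ne C$. Take a shortest path $P$ with distinct ends on $C$ and nonempty interior in $Q-C$. Then $C\cup P$ is induced: this follows from the last paragraph if $P$ has one interior vertex, and from the minimality of $P$ otherwise. As $C$ is odd, $P$ forms an even cycle with one of the two arcs of $C$ between its ends. Only an edge joining the ends of $P$ can be a chord of this cycle, contrary to (a).
\end{proof}

\begin{proof}[Proof of Main Theorem]
Start with $S=\LL$, and repeat the following step while $G[S]$ has an edge. Choose an endblock $Q$ of a nontrivial component of $G[S]$, and a vertex $x\in V(Q)$ such that no other vertex of $Q$ has a neighbor in $S\setminus V(Q)$. Put $x$ in a set $J$ if all $k-1$ of its neighbors are still in $S$. Then delete all of $Q$ from $S$.

No vertex of $J$ has a neighbor in $\HH$ or a neighbor deleted at an earlier step, so $J$ is independent. By Lemma \ref{Blocks}, each $Q$ is $r$-regular for some $r\le k-2$. Hence, writing $d_S$ for degree in $G[S]$, twice the number of edges lost in a step is
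\[r(\card{Q}-2)+2d_S(x)\le(k-2)\card{Q}+2\bigl(d_S(x)-(k-2)\bigr).\]
The last term is $2$ if $x\in J$, and at most $0$ otherwise. Summing gives $2\size{\LL}\le(k-2)\card{\LL}+2\card{J}$. Since $(k-1)\card{\LL}=2\size{\LL}+\size{\HH,\LL}$, this says
\begin{equation}\label{Low}
\card{\LL}\le\size{\HH,\LL}+2\card{J}.
\end{equation}

Let $A$ be a maximal independent subset of $\HH$, and put $B:=\HH\setminus A$. The Kernel Bound with $I=A\cup J$ and $X=A\cup\LL$ gives
\begin{equation}\label{Kernel}
\size{A,\LL}+(k-1)\card{J}<\card{\LL}+\card{A}+\sigma(A).
\end{equation}
Put $s:=\sigma(\HH)=2\size{G}-(k-1)\card{G}$, and note that $\card{\HH}\le s$. Each vertex of $B$ has a neighbor in $A$, so
\[\size{B,\LL}\le(k-2)\card{B}+\sigma(B)\qquad\text{and}\qquad\size{\HH,\LL}\le ks-2\card{B}.\]
Adding (\ref{Low}) to (\ref{Kernel}) and using the first of these bounds, we get
\[(k-3)\card{J}<\size{B,\LL}+\card{A}+\sigma(A)\le(k-3)\card{B}+2s.\]
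Now (\ref{Low}) and the second bound give
\[\card{G}=\card{\HH}+\card{\LL}\le(k+1)s+2(\card{J}-\card{B})<\left(k+1+\frac{4}{k-3}\right)s=\frac{(k-1)^2}{k-3}\,s.\]
The average degree of $G$ is $k-1+s/\card{G}$, so we are done.
\end{proof}

Rabern identified the obstacle to his conjecture as the components of $G[\HH]$ that consist of two adjacent vertices of degree $k$. Above, such a component contributes one vertex to $B$. That raises the bound on $\card{J}$ by one and lowers the bound on $\size{\HH,\LL}$ by two, and these changes cancel in (\ref{Low}).

\end{document}
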